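\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Fl}{\mathcal{F}\ell}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A parity argument in two-step flag varieties]{A parity argument for non-displaceable Lagrangian submanifolds in two-step flag varieties}
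\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Kim's theorem that the monotone flag variety $\Fl(1,n;n+1)$, $n\geq 3$, contains a continuum of non-displaceable Gelfand--Zeitlin tori and a non-displaceable non-monotone fiber $S^3\times T^{2n-4}$. The proof is a parity argument in classical monotone Floer theory over $\Z$. It also determines all non-displaceable Gelfand--Zeitlin fibers of this variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Floer's work \cite{Floer} on the Arnold conjecture exhibited Lagrangian intersections that a smooth isotopy can remove but a Hamiltonian isotopy cannot. Deciding which subsets of a symplectic manifold are rigid in this sense has been a basic problem ever since.

\begin{definition}
A compact subset of a symplectic manifold is \emph{displaceable} if some Hamiltonian diffeomorphism maps it off itself, and \emph{non-displaceable} otherwise.
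\end{definition}

Continuous families of non-displaceable Lagrangians are usually detected by the bulk-deformed Floer cohomology of Fukaya--Oh--Ohta--Ono \cite{FOOO}. In a partial flag manifold, the natural candidates are the fibers of the Gelfand--Zeitlin system \cite{GS}. Nishinou--Nohara--Ueda \cite{NNU} computed the disk potential of the torus fibers by a toric degeneration. Cho--Kim--Oh described the non-torus fibers \cite{CKO1} and found segments of non-displaceable fibers in monotone complete flag manifolds \cite{CKO2}. The general problem, raised in \cite{Kim}, is the following.

\begin{question}\label{question}
Which Gelfand--Zeitlin fibers are non-displaceable?
\end{question}

For $\Fl(1,2;3)$ the answer follows from \cite{CKO2} and the work of Pabiniak \cite{Pabiniak}. For the monotone $\Fl(1,n;n+1)$ with $n\geq3$, Kim \cite{Kim} found a segment of non-displaceable tori that ends at a non-monotone fiber $S^3\times T^{2n-4}$. That proof starts from the toric degeneration and the classification of disks in \cite{NNU}. It builds pseudocycles from singular toric divisors, uses them to bulk-deform the Floer theory of non-monotone tori, and solves the resulting critical point equations over the Novikov field.

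In this article we prove Kim's theorem without any of these steps, and without virtual techniques. The same argument answers Question~\ref{question} for these varieties.

\begin{thmx}[Theorems~\ref{thm_class} and~\ref{thm_kim}]
Let $n\geq 2$ and equip $\Fl(1,n;n+1)$ with a monotone Kirillov--Kostant--Souriau form. Its non-displaceable Gelfand--Zeitlin fibers form an arc $\{L_d\}_{1\leq d\leq n}$ running from the central torus to a Lagrangian sphere. For $n\geq3$, the fibers $L_d$ with $d<n/(n-1)$ are Lagrangian tori, and $L_{n/(n-1)}$ is a non-monotone Lagrangian diffeomorphic to $S^3\times T^{2n-4}$.
\end{thmx}

Here is the idea. Elementary Hamiltonian isotopies displace every fiber off the arc. So it is enough to find \emph{some} non-displaceable fiber in each level set of a function that parametrizes the arc. If a level set contained none, the unit of integral quantum cohomology would split as $1=a_-+a_+$, with one class supported on each side. The degree zero part of this ring has a homomorphism $\varepsilon$ to $\Z$. The class $a_+$ avoids the Lagrangian sphere, which makes $\varepsilon(a_+)$ even. The class $a_-$ avoids a large neighborhood of a Schubert divisor, which makes $\varepsilon(a_-)$ zero. Thus $1$ would be even.

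\begin{remark}
We never compute the Floer cohomology of a torus or of a non-monotone Lagrangian. The only holomorphic disks that occur bound the sphere, and they cancel in pairs by symmetry.
\end{remark}

Several ideas come from earlier work. The displacements are those of \cite{Pabiniak}, namely permutations and McDuff's probes \cite{McDuff}, adapted here to cover singular fibers. The partition of unity argument is due to Entov--Polterovich \cite{EP}. Our splitting lemma is an elementary case of Varolgunes' Mayer--Vietoris principle \cite{Var}, and as in his proof the stationary Floer cylinders do the work. The estimate near the divisor is in the spirit of \cite{BSV}. The cancellation of disks by an anti-symplectic involution goes back to Oh \cite{Oh}; the disks on the sphere were counted for $n=2$ in \cite{NU}.

The role of the coefficient ring also has precedents. Tonkonog--Vianna \cite{TV} used $\Z/8$ to study a family of tori in $\CP^2$, and Kawamoto--Shelukhin \cite{KS} showed that spectral invariants over $\Z$ detect phenomena that no single field does. Closest in spirit is the recent preprint \cite{Arith}, which uses the $2$-adic valuation to prove that a family of tori in $\CP^2$ ending at $\R P^2$ is non-displaceable. It also points out that a computation of integral relative symplectic cohomology, combined with the Mayer--Vietoris property, could give another proof; see also \cite{JK}. Our argument needs neither valuations nor such a computation.

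\section{Preliminaries}

This section fixes notation and states the published results that we use. Throughout, $n\geq2$.

\subsection{The flag variety and its quantum cohomology}

Let $X$ be the set of Hermitian $(n+1)\times(n+1)$ matrices with eigenvalues $n,0,\dots,0,-n$. Send $A\in X$ to the flag $V_1\subset V_n$, where $V_1$ is the $n$-eigenline and $V_n^\perp$ is the $(-n)$-eigenline. This identifies $X$ with $\Fl(1,n;n+1)$, a hypersurface of bidegree $(1,1)$ in $\CP^n\times\CP^n$. Let $x,y\in H^2(X;\Z)$ be the two hyperplane classes. We scale the Kirillov--Kostant--Souriau form $\omega$ so that
\[
[\omega]=c_1(X)=n(x+y).
\]
For a Hermitian matrix $\xi$, the flow of the function $\tr(A\xi)$ is then conjugation by $e^{2\pi it\xi}$, up to a sign convention that plays no role.

Let $QH^*=H^*(X;\Z)[q^{\pm1}]$, with $\deg q=2n$, be the small quantum cohomology ring. All products of classes below are quantum products.

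\begin{lemma}\label{lem_QH}
There is a unital ring homomorphism $\varepsilon\colon QH^0\to\Z$ with $\varepsilon(q^{-1}x^n)=2$. Its reduction modulo $2$ is the only unital ring homomorphism $QH^0\to\Z/2$.
\end{lemma}

\begin{proof}
By \cite[Proposition 7.2]{CP}, with both quantum parameters set equal to $q$, the ring $QH^*\otimes\Q$ is the quotient of $\Q[q^{\pm1},x,y]$ by the relations
\[
x^{n+1}=q(x+y),\qquad \sum_{k=0}^n x^k(-y)^{n-k}=q+(-1)^nq .
\]
Put $z=q^{-1}x^n-1$. The first relation says $y=xz$. The second then becomes $(1+z)\sum_{k=0}^n(-z)^k=1+(-1)^n$, that is, $z^{n+1}=1$. Since $H^*(X;\Z)$ is torsion-free and generated by $x$ and $y$, the ring $QH^*$ is the subring generated by $q^{\pm1},x,y$. Hence
\[
QH^0=\Z[z]/(z^{n+1}-1).
\]
Set $\varepsilon(z)=1$. A unital homomorphism to $\Z/2$ must send the invertible element $z$ to $1$.
\end{proof}

\subsection{The Gelfand--Zeitlin system}

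Let $A^{(k)}$ be the upper left $k\times k$ block of $A\in X$, and let $P_k$ be its characteristic polynomial. By the interlacing inequalities,
\[
P_k(\lambda)=\lambda^{k-2}(\lambda-\alpha_k)(\lambda+\beta_k),
\]
where $0\leq\alpha_1\leq\dots\leq\alpha_{n+1}=n$, the same holds for the $\beta_k$, and $\alpha_1\beta_1=0$. The \emph{Gelfand--Zeitlin system} is the continuous map $X\to\R^{2n-1}$ with components
\[
u_{1,1}=\alpha_1-\beta_1,\qquad u_{1,k}=\alpha_k,\quad u_{k,1}=-\beta_k\qquad(2\leq k\leq n).
\]
A \emph{fiber} will always mean a non-empty fiber of this map. The coefficients of $P_1,\dots,P_n$ form a smooth map $\Psi$ with the same fibers. The flow of a coefficient of $P_k$ moves each $A$ within its $\mathrm U(k)$-orbit and fixes $A^{(k)}$, so the components of $\Psi$ Poisson commute \cite{GS}.

Where $\alpha_k>0$, it is a simple eigenvalue of $A^{(k)}$ and hence smooth. Let $\Pi_k$ be the orthogonal projection onto its eigenline in $\C^k\subset\C^{n+1}$. Then $d\alpha_k=\tr(\Pi_k\,dA)$, so the flow of $\alpha_k$ is conjugation by $e^{2\pi it\Pi_k}$. For $t\notin\Z$ this matrix commutes with $A$ exactly when the line is an eigenline of $A$, that is, when $\alpha_k=n$. Therefore
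\begin{equation}\label{eq_circle}
\text{$\alpha_k$ generates a circle action that is free on $\{0<\alpha_k<n\}$ and fixes $\{\alpha_k=n\}$.}
\end{equation}
The same applies to $\beta_k$. Finally, let $\eta\in\C^k$ be the part of the $(k+1)$-st column of $A$ above the diagonal. Cramer's rule and the Schur complement formula give
\begin{equation}\label{eq_schur}
\frac{P_{k-1}(\lambda)}{P_k(\lambda)}=e_k^*(\lambda-A^{(k)})^{-1}e_k,\qquad
\frac{P_{k+1}(\lambda)}{P_k(\lambda)}=\lambda-A_{k+1,k+1}-\eta^*(\lambda-A^{(k)})^{-1}\eta .
\end{equation}

\subsection{Topology of the fibers $L_d$}

For a real number $d\in[1,n]$, set
\begin{equation}\label{eq_Ld}
r_k(d)\coloneqq\max\{0,\;n-(n+1-k)d\},\qquad
L_d\coloneqq\{\alpha_k=\beta_k=r_k(d)\text{ for all }k\}.
\end{equation}
The next lemma is known \cite{CKO1,CK}. We include a direct proof.

\begin{lemma}\label{lem_top}
Let $j$ be the largest index with $r_j(d)=0$. Then $L_d$ is a Lagrangian submanifold diffeomorphic to $S^{2j-1}\times T^{2(n-j)}$. It is not monotone if $d\notin\Z$.
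\end{lemma}

\begin{proof}
We build $A\in L_d$ one column at a time. Its diagonal vanishes and $A^{(j)}=0$. The next column is any vector of length $r_{j+1}$ in $\C^j$. For $j<k\leq n$, the second formula in \eqref{eq_schur} shows that the admissible columns $\eta$ are the combinations of the unit eigenvectors of $A^{(k)}$ for $\pm r_k$ whose two coefficients have squared modulus $(r_{k+1}^2-r_k^2)/2>0$. The flows of $\alpha_k$ and $\beta_k$ rotate these coefficients. So $L_d$ is a principal $T^{2(n-j)}$-bundle over $S^{2j-1}$, which is trivial because $H^2(S^{2j-1};\Z)=0$. It is an orbit of a Hamiltonian $\mathrm U(j)\times T^{2(n-j)}$-action on which the moment map is constant. Hence it is isotropic, and so Lagrangian.

If $d<n$, rotate a gradient line of $\alpha_n$ from $L_d$ to $\{\alpha_n=n\}$ by the action \eqref{eq_circle}. This gives a disk of area $d$ with boundary on $L_d$. If $L_d$ is monotone, its Maslov index is $2d$. This index is even because $L_d$ is orientable, so $d\in\Z$.
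\end{proof}

\subsection{Spectral invariants over the integers}

For a non-degenerate Hamiltonian $H\colon S^1\times X\to\R$, the Floer complex $CF^*(H)$ is the free abelian group on the capped one-periodic orbits, where caps of equal area are identified. It has finite rank in each degree. The differential lowers the action $\int H_t\,dt-\int_{\mathrm{cap}}\omega$. We grade the complex so that the PSS isomorphism $QH^*\cong HF^*(H)$ preserves degrees. Multiplication by $q$ changes the cap and lowers the action by $n$.

Let $CF^*_{\leq C}(H)$ be the span of the generators of action at most $C$. The \emph{spectral invariant} $c(a,H)$ of a homogeneous class $a\neq0$ is the least $C$ such that $a$ has a representative in $CF^*_{\leq C}(H)$, and $c(0,H)=-\infty$. It extends continuously to all Hamiltonians. We use the following standard properties for non-zero homogeneous classes; see \cite[Chapter 12]{MS}, and \cite[Section 2]{KS} for integer coefficients.

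\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $\min(H-F)\leq c(a,H)-c(a,F)\leq\max(H-F)$ and $c(qa,H)=c(a,H)-n$. If $a\in QH^0$, then $c(a,0)\geq0$, and hence $c(a,H)\geq\min H$.
\item\label{S2} The number $c(a,H)$ is the action of a capped one-periodic orbit of $H$.
\item\label{S3} If $F$ and $H$ are autonomous and Poisson commute, then $c(ab,F+H)\leq c(a,F)+c(b,H)$.
\item\label{S4} If $F$ is a Morse function and $a\in H^*(X;\Z)$ is dual to a cycle $Z$, then $c(a,\tau F)\leq\tau\max_ZF$ for all small $\tau>0$.
\item\label{S5} For a displaceable compact set $B$, the numbers $c(1,H)$ are bounded above uniformly over all $H$ supported in $B$.
\end{enumerate}

Property \ref{S4} holds because the Floer complex of $\tau F$ is its Morse complex. Property \ref{S5} is the usual consequence of continuity, spectrality and the triangle inequality, as in \cite{EP}, so it holds for any coefficients.

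We also use one fact about a closed connected monotone Lagrangian $L$ of minimal Maslov number at least two. Its quantum homology over $\Z/2$ is computed by the pearl complex and is a unital $QH^*$-module \cite{BC}. We write $\bullet$ for the module action.

\begin{enumerate}[label=(S\arabic*),start=6]
\item\label{S6} If $a\in QH^0$ and $a\bullet[L]=[L]\neq0$, then $c(a,H)\geq\min_LH$ for all autonomous $H$.
\end{enumerate}

This combines the module structure and Lagrangian control properties of \cite[Section 1]{LZ} with the fact that reducing coefficients modulo $2$ cannot increase $c$.

\section{Main results}

We now state the results and reduce them to two propositions.

\begin{theorem}\label{thm_class}
For $n\geq2$, a Gelfand--Zeitlin fiber of $X$ is non-displaceable if and only if it is $L_d$ for some $d\in[1,n]$.
\end{theorem}

Kim works with the orbit $(n-1)X$ and with the two points
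\begin{align*}
\mathbf u_0&\colon\quad u_{1,k}=-u_{k,1}=(n-1)(k-1)&&(1\leq k\leq n),\\
\mathbf u_1&\colon\quad u_{1,1}=0,\quad u_{1,k}=-u_{k,1}=n(k-2)&&(2\leq k\leq n).
\end{align*}
Any other monotone orbit of this type, such as that of $\varpi_1+\varpi_n$, differs from $X$ by scaling and adding a scalar matrix. Neither operation affects displaceability or monotonicity.

\begin{theorem}[Kim \cite{Kim}]\label{thm_kim}
Let $n\geq3$. The fiber of $(n-1)X$ over $(1-t)\mathbf u_0+t\mathbf u_1$ is non-displaceable for every $t\in[0,1]$. It is a Lagrangian torus for $t<1$. For $t=1$ it is a non-monotone Lagrangian submanifold diffeomorphic to $S^3\times T^{2n-4}$.
\end{theorem}

\begin{proof}
For $k\geq2$, the point in question has
\[
u_{1,k}=-u_{k,1}=n(n-1)-(n+1-k)(n-1+t).
\]
So its fiber is $(n-1)L_d$ with $d=1+t/(n-1)$, and Theorem~\ref{thm_class} applies. In Lemma~\ref{lem_top} we have $j=1$ for $t<1$. For $t=1$ we have $j=2$ and $d=n/(n-1)\notin\Z$.
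\end{proof}

Theorem~\ref{thm_class} rests on the following two statements.

\begin{proposition}\label{prop_disp}
Every fiber that is not one of the $L_d$ is displaceable.
\end{proposition}

\begin{proposition}\label{prop_level}
For every $\rho\in(0,n-1)$, the level set $\{\alpha_n=\rho\}$ contains a non-displaceable fiber.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
The only member of the family \eqref{eq_Ld} in $\{\alpha_n=n-d\}$ is $L_d$. The two propositions therefore show that $L_d$ is non-displaceable for $1<d<n$. A diffeomorphism that displaces a fiber also displaces all nearby fibers, so $L_1$ and $L_n$ are non-displaceable too. The converse is Proposition~\ref{prop_disp}.
\end{proof}

\begin{example}
Take $n=3$ and the orbit with eigenvalues $6,0,0,-6$. In the coordinates $(u_{1,2},u_{1,3})$, the arc runs from $(2,4)$ to $(0,3)$ through tori. This is Kim's segment. The arc then continues through copies of $S^3\times T^2$ to the sphere $S^5$ at $(0,0)$.
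\end{example}

We prove Proposition~\ref{prop_disp} in Section~\ref{sec_disp} and Proposition~\ref{prop_level} in Section~\ref{sec_nondisp}.

\section{Displaceable Gelfand--Zeitlin fibers}\label{sec_disp}

This section uses no Floer theory. Its main step is a probe in the direction of $\alpha_k$, written in a form that also applies to singular fibers.

\begin{lemma}\label{lem_probe}
Let $L$ be a fiber on which $\alpha_j=\beta_j=r_j$ for $1\leq j\leq n+1$. If $r_{k-1}\neq\max\{0,2r_k-r_{k+1}\}$ for some $k$ with $2\leq k\leq n$, then $L$ is displaceable.
\end{lemma}

\begin{proof}
The hypothesis implies $r_k>0$ and $r_{k-1}<r_{k+1}$. On the open set $\{\alpha_k>0\}$ consider the smooth complex-valued function
\[
w\coloneqq e_{k+1}^*A\,\Pi_k\,e_k .
\]
The flows of $\alpha_k$ and of $\tr A^{(k)}$ both multiply $w$ by $e^{-2\pi it}$, so $w$ Poisson commutes with $\beta_k=\alpha_k-\tr A^{(k)}$. Since $w$ is a $\mathrm U(k-1)$-invariant function of $A^{(k+1)}$, it also commutes with the coefficients of $P_j$ for all $j\neq k$. Call these coefficients and $\beta_k$ the \emph{other integrals}.

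Taking residues at $\lambda=\alpha_k$ in \eqref{eq_schur} gives
\[
|w|^2=\varphi(\alpha_k),\qquad\text{where}\quad
\varphi(\alpha)\coloneqq-\frac{P_{k-1}(\alpha)P_{k+1}(\alpha)}{\alpha^{2k-4}(\alpha+\beta_k)^2}.
\]
The coefficients of $\varphi$ depend only on the other integrals. Bracketing this identity with $w$ and dividing by $w$ yields the second of the relations
\begin{equation}\label{eq_brackets}
\{w,\alpha_k\}=-2\pi i\,w,\qquad\{w,\overline w\}=-2\pi i\,\varphi'(\alpha_k).
\end{equation}
The division is harmless, because $w\neq0$ on the dense set where $\alpha_{k-1}<\alpha_k<\alpha_{k+1}$.

Let $W\subset\{\alpha_k>0\}$ be the common level set of the other integrals that contains $L$. On $W$ we have $\varphi(\alpha)=(\alpha^2-r_{k-1}^2)(r_{k+1}^2-\alpha^2)/(\alpha+r_k)^2$, and $(\alpha_k,w)$ maps $W$ into
\[
\Sigma\coloneqq\{(\alpha,w)\in(0,\infty)\times\C\mid |w|^2=\varphi(\alpha)\}.
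\]
The positive zeros of $\varphi$ are simple. So $\Sigma$ is a smooth surface of revolution, and \eqref{eq_brackets} defines an area form on it. The function $\alpha$ generates the rotation of period one, so the area between two parallels is the difference of their heights.

Let $h_t$ be a compactly supported Hamiltonian on $(0,\infty)\times\C$. Then $h_t(\alpha_k,w)$ extends by zero to $X$. Its flow preserves $W$, and by \eqref{eq_brackets} it covers the flow of $h_t|_\Sigma$. It therefore suffices to displace the parallel $\{\alpha=r_k\}$, which may be a pole, inside $\Sigma$.

If $r_{k-1}>0$, then $\Sigma$ is a sphere, and the hypothesis says that this parallel is not the equator. If $r_{k-1}=0$, then $\Sigma$ is an open disk of area $r_{k+1}$, and the hypothesis says that the area $r_{k+1}-r_k$ enclosed by the parallel is less than half of the total. In both cases a compactly supported Hamiltonian isotopy displaces it.
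\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_disp}]
Let $L$ be a non-displaceable fiber. The diagonal entries $A_{kk}=\tr A^{(k)}-\tr A^{(k-1)}$ are constant on $L$. Conjugation by a cyclic permutation matrix is a Hamiltonian diffeomorphism, since $\mathrm U(n+1)$ is connected, and it permutes these entries. So they are all equal, and hence zero. Thus $\alpha_k=\beta_k\eqqcolon r_k$ on $L$ for all $k$, with $r_1=0$ and $r_{n+1}=n$.

Put $d=n-r_n\leq n$. By Lemma~\ref{lem_probe} and descending induction, $r_k=\max\{0,n-(n+1-k)d\}$ for all $k$. Finally, $r_1=0$ means $d\geq1$. Hence $L=L_d$.
\end{proof}

\section{Non-displaceable Gelfand--Zeitlin fibers}\label{sec_nondisp}

It remains to prove Proposition~\ref{prop_level}. Fix $\rho\in(0,n-1)$ and put
\[
X_-\coloneqq\{\alpha_n\leq\rho\},\qquad X_+\coloneqq\{\alpha_n\geq\rho\}.
\]
We need one lemma that splits the unit, and one lemma for each side.

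\begin{lemma}\label{lem_split}
Let $H\leq s$ be a smooth function on $X$ that equals the constant $s$ near $X_-\cap X_+$. Let $H_\pm$ equal $H$ on $X_\pm$ and $s$ elsewhere. If $c(1,H)<C<s$, then there are $a_\pm\in QH^0$ with
\[
1=a_-+a_+,\qquad c(a_-,H_-)<C,\qquad c(a_+,H_+)<C.
\]
\end{lemma}

\begin{proof}
Fix $C'$ with $c(1,H)<C'<C$. Add the same $C^2$-small time-dependent function $\kappa$ to $H,H_-,H_+$ to obtain non-degenerate Hamiltonians $H',H_-',H_+'$. Call a capped orbit \emph{low} if it has degree $0$ or $1$ and action at most $C'$.

Suppose that an orbit of $H_-'$ meets $X_+$. As $\kappa$ is small, the orbit stays in the neighborhood of $X_+$ where $H_-=s$, so it is a short orbit of $s+\kappa$. With its small cap it has action close to $s$ and degree in $[0,4n-2]$. It can reach degree $0$ or $1$ only by multiplication with $q^{-j}$ for some $j\geq0$, which does not decrease the action. So it is not low with any cap. The same holds for orbits of $H_+'$ that meet $X_-$, and for orbits of $H'$ that meet $X_-\cap X_+$. Since $H'=H_\pm'$ on the open set $X\setminus X_\mp$, the set of low orbits of $H'$ is the disjoint union of those of $H_-'$ and of $H_+'$.

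We have $H_\pm'\geq H'$. Let $f_\pm\colon CF^*(H_\pm')\to CF^*(H')$ be the continuation maps of the monotone linear homotopies. By the energy identity, a continuation cylinder strictly lowers the action unless it is stationary. Near a low orbit $\gamma$ the homotopy is constant, so the stationary cylinder at $\gamma$ is a regular solution. Hence the image of $\gamma$ is $\pm\gamma$ plus terms of smaller action. Only finitely many matrix entries are involved, so by Floer compactness this survives the small perturbation needed for transversality. In degrees $0$ and $1$, the chain map
\[
f_-+f_+\colon CF^*_{\leq C'}(H_-')\oplus CF^*_{\leq C'}(H_+')\longrightarrow CF^*_{\leq C'}(H')
\]
is therefore triangular with diagonal entries $\pm1$, and so it is bijective.

For small $\kappa$, the unit is represented by a cocycle in $CF^0_{\leq C'}(H')$. Write it as $f_-(\xi_-)+f_+(\xi_+)$. By injectivity in degree $1$, both $\xi_\pm$ are cocycles. Their classes $a_\pm$ sum to $1$, because continuation maps commute with the PSS isomorphisms. Finally, $c(a_\pm,H_\pm)\leq C'+\max|\kappa|<C$.
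\end{proof}

The side $X_-$ contains the Lagrangian sphere $S\coloneqq L_n=\{A^{(n)}=0\}\cong S^{2n-1}$.

\begin{lemma}\label{lem_sphere}
If $a\in QH^0$ and $\varepsilon(a)$ is odd, then $c(a,H)\geq\min_SH$ for every autonomous $H$.
\end{lemma}

\begin{proof}
A class in $H_2(X,S)\cong H_2(X)$ is given by its degrees $(k,l)$ against $x$ and $y$. It has area $n(k+l)$ and Maslov index $2n(k+l)$. So $S$ is monotone with minimal Maslov number $2n$.

Take the pearl complex of a Morse function on $S$ with two critical points. The only possible differential sends the minimum to the maximum. Its coefficient is $\sum_{k+l=1}N_{k,l}$, where $N_{k,l}\in\Z/2$ counts the $J$-holomorphic disks of class $(k,l)$ with two boundary marked points mapped to the critical points. Such disks have minimal area and pass through two distinct points, so they cannot degenerate. Hence $N_{k,l}$ does not depend on the generic choice of $J$ and of the two points.

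The involution $\sigma(A)=-A$ is anti-symplectic and preserves $S$. It exchanges the two eigenlines, so $\sigma^*x=-y$ and $\sigma^*y=-x$. The map $u(\zeta)\mapsto\sigma(u(\overline\zeta))$ is thus a bijection from $J$-disks of class $(k,l)$ to $(-\sigma_*J)$-disks of class $(l,k)$. So $N_{k,l}=N_{l,k}$. As $k+l=1$ forces $k\neq l$, the differential vanishes.

The quantum homology of $S$ in degree $2n-1$ is therefore $\Z/2$, generated by $[S]$. The action of $QH^0$ on it is a unital ring homomorphism to $\Z/2$, which is $\varepsilon$ modulo $2$ by Lemma~\ref{lem_QH}. Thus $a\bullet[S]=[S]$, and \ref{S6} applies.
\end{proof}

The side $X_+$ contains $D\coloneqq\{\alpha_n=n\}$. This is the Schubert divisor $\{V_1\subset\C^n\}$, which is dual to $x$. The next lemma is where we use $\rho<n-1$.

\begin{lemma}\label{lem_divisor}
There are a number $\mu>1$ and a smooth function $K=g(\alpha_n)\geq0$ such that $K=\mu$ on $X_-$ and $c(x,K)\leq0$.
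\end{lemma}

\begin{proof}
Since $n-\rho>1$, we can choose a smooth $g$ on $[0,n]$ that equals a constant $\mu>1$ on $[0,\rho]$ and has $-1<g'<0$ on $(\rho,n]$ and $g(n)=0$. Note that $\mu<n$.

Let $0<\tau\leq1$. By \eqref{eq_circle}, the only one-periodic orbits of $\tau K$ are the constant orbits in $X_-$ and in $D$. Their actions lie in $\tau\mu+n\Z$ and in $n\Z$. So by \ref{S2}, the number $c(x,\tau K)$ never lies in the interval $(0,\tau\mu)$.

Choose a Morse function $F\geq K$ with $F<\mu$ on $D$. By \ref{S1} and \ref{S4}, we have $c(x,\tau K)\leq c(x,\tau F)<\tau\mu$ for small $\tau$. Hence $c(x,\tau K)\leq0$ for small $\tau$, and by continuity for all $\tau\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_level}]
Suppose that every fiber in $\{\alpha_n=\rho\}$ is displaceable. Each then has a displaceable neighborhood that is the preimage of a ball under $\Psi$. Finitely many of these cover $\{|\alpha_n-\rho|\leq\delta\}$ for some $\delta\in(0,\rho)$. Let $f\colon X\to[0,1]$ be a smooth function of $\alpha_n$ that is supported in this set and equals $1$ near $\{\alpha_n=\rho\}$. A partition of unity pulled back by $\Psi$ writes $f$ as a finite sum of commuting functions with displaceable supports. By \ref{S3} and \ref{S5}, there is $C>0$ such that
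\[
c(1,sf)<C\qquad\text{for all }s>0.
\]

Take $\mu$ and $K$ from Lemma~\ref{lem_divisor}. Choose a positive integer $m$ with $mn(\mu-1)>C$, and put $s\coloneqq mn\mu$. Then $s>C$, so Lemma~\ref{lem_split} applies to $H=sf$ and gives $1=a_-+a_+$.

We have $H_+=s$ on $S$, while $c(a_+,H_+)<C<s$. By Lemma~\ref{lem_sphere}, $\varepsilon(a_+)$ is even. So $\varepsilon(a_-)$ is odd, and the class
\[
a\coloneqq a_-\,(q^{-1}x^n)^m\in QH^0
\]
is non-zero, because $\varepsilon(a)=2^m\varepsilon(a_-)\neq0$.

The functions $H_-$ and $mnK$ are non-negative, and they commute because both are functions of $\alpha_n$. The first equals $s$ on $X_+$ and the second equals $s$ on $X_-$, so their sum is at least $s$ everywhere. By \ref{S1}, \ref{S3} and Lemma~\ref{lem_divisor},
\[
mn\mu=s\leq c(a,H_-+mnK)\leq c(a_-,H_-)+mn\,c(x,K)+mn<C+mn .
\]
This contradicts the choice of $m$.
\end{proof}

\end{document}
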